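\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\e}{\mathbf e}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{The horospherical $p$-Brunn--Minkowski inequality in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Xu conjectured a sharp Brunn--Minkowski inequality for the hyperbolic $p$-sum of horospherically convex bodies, where $\frac12\le p\le2$. We prove their conjecture for the volume in every dimension, and we determine the equality cases for smooth uniformly horospherically convex bodies. The inequality holds for all $0\le p\le2$ and for no other real $p$.
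\end{abstract}
\maketitle

\section{Introduction}

The theory of convex bodies in $\mathbb R^{n+1}$ rests on the Brunn--Minkowski inequality, which says that the volume radius is a concave function of the support function. It implies the isoperimetric inequality and underlies the uniqueness in the Minkowski problem; see \cite{Sch}.

In the hyperbolic space $\mathbb H^{n+1}$, the role of half-spaces is played by the horo-balls
$$\overline B_\e(s)=\{X\in\mathbb H^{n+1}:\ -X\cdot(\e,1)\le e^s\},\qquad \e\in\mathbb S^n,\ s\in\mathbb R.$$
An \emph{h-convex body} $K$ is a compact intersection of horo-balls with nonempty interior. Its horospherical support function $u_K(\e)$ is the least $s$ with $K\subset\overline B_\e(s)$. A smooth $K$ is \emph{uniformly h-convex} if all its principal curvatures exceed $1$. Let $v(r)$ be the volume of a geodesic ball of radius $r$, and define the \emph{volume radius} $r(K)$ by $V(K)=v(r(K))$.

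Let $a,b>0$ and $a+b\ge1$, with $a+b=1$ if $p\le0$. Put $M_p(s,t)=\frac1p\log(ae^{ps}+be^{pt})$ and $M_0(s,t)=as+bt$, and define
$$a\cdot K+_pb\cdot L=\bigcap_{\e\in\mathbb S^n}\overline B_\e\big(M_p(u_K(\e),u_L(\e))\big).$$
For $\frac12\le p\le2$ and smooth uniformly h-convex $K,L$, this is the \emph{hyperbolic $p$-sum} of Li and Xu \cite{LX}, and $M_p(u_K,u_L)$ is its support function. The case $p=a=b=1$ is due to Gallego, Solanes and Teufel \cite{GST}.

The first variation of the volume along this sum is the horospherical $p$-surface area measure $S_p(K,\cdot)$. The associated even Minkowski problem was solved for smooth data in \cite{LX} and for discrete data by Li, Wan and Xu \cite{LWX}. The inequality that should govern the theory was left as a conjecture in \cite{LX}.

\begin{prob}[\textbf{Horospherical $p$-Brunn--Minkowski conjecture for the volume}]\label{P}
Is it true for $\frac12\le p\le2$ that
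$$e^{p\,r(a\cdot K+_pb\cdot L)}\ge a\,e^{p\,r(K)}+b\,e^{p\,r(L)}\ ?$$
\end{prob}

Li and Xu verified this for geodesic balls. They also obtained special cases and infinitesimal versions from inequalities for a single body, such as those of Andrews, Chen and Wei \cite{ACW}. Other Brunn--Minkowski inequalities in negative curvature concern different quantities. Assouline and Klartag \cite{AK} average sets along horocycles in $\mathbb H^2$, and Assouline \cite{As} does so in complex hyperbolic space. Projection to Euclidean space gives inequalities for weighted volumes \cite{LX,BH}.

Our main result answers Problem \ref{P} in all dimensions.

\begin{thm}\label{main}
Let $n\ge1$ and $0\le p\le2$, and let $K,L$ be h-convex bodies in $\mathbb H^{n+1}$. Then
\begin{equation}\label{BM}
r(a\cdot K+_pb\cdot L)\ge M_p\big(r(K),r(L)\big).
\end{equation}
If $\frac12\le p\le2$ and $K,L$ are smooth and uniformly h-convex, then equality holds if and only if $K,L$ are concentric geodesic balls, or $K=L$ and $a+b=1$. For every $n\ge1$ and $p\notin[0,2]$, inequality \eqref{BM} fails for some $K,L,a,b$.
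\end{thm}

\begin{cor}[Horospherical $p$-Minkowski inequality]\label{cor}
Let $0<p\le2$. Let $K$ be an h-convex polytope or a smooth uniformly h-convex body, and let $L$ be an h-convex body. Then
$$\int_{\mathbb S^n}e^{pu_L}\,dS_p(K,\cdot)\ge|\partial K|+v'(r(K))\big(e^{p(r(L)-r(K))}-1\big).$$
\end{cor}

The second variation of \eqref{BM} is affine in $p$, so only $p=0$ and $p=2$ have to be treated. For $p=0$ we follow the inner parallel bodies of a polytope, a classical device of Bol and Hadwiger.

The main difficulty is $p=2$. Here we show that any weakened form of the inequality can be improved, by combining inner parallel bodies with a flow of inverse mean curvature type. This step was suggested by the stochastic mean curvature flows of Arnaudon, Coulibaly-Pasquier and Miclo \cite{ACM}, although no probability is used. For $n\ge6$ it needs a boundary condition for infinitely large bodies. That condition is an inequality for conformal metrics on $\mathbb S^n$, which we prove by a chain of quotient flows.

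Section \ref{s2} sets up the variational formulas, and Section \ref{s3} treats polytopes and $p=0$. Section \ref{s4} proves the inequality at infinity, and Section \ref{s5} treats $p=2$. Theorem \ref{main} is deduced in Section \ref{s6}.

\section{Preliminaries}\label{s2}

We refer to \cite{ACW,EGM,LX} for the geometry of h-convex bodies. For a smooth function $\psi>0$ on $\mathbb S^n$ and a number $\tau$, let
$$R=R[\psi,\tau]=D^2\psi-\frac{D\psi\otimes D\psi}{2\psi}+\Big(\psi-\tau-\frac{|D\psi|^2}{4\psi}\Big)I,$$
regarded as an endomorphism. We call $(\psi,\tau)$ \emph{admissible} if $\tau\ge0$ and $R>0$. For $\tau>0$ this means that $\psi=\tau e^{2u_K}$ for a smooth uniformly h-convex body $K$. The eigenvalues of $R$ are then $R_i=2\tau/(\kappa_i-1)$, where the $\kappa_i$ are the principal curvatures.

The symbol $\nabla$ refers to the metric $\hat g=\psi^{-1}g_{\mathbb S^n}$. A dot denotes $\partial_\ep$ along a line
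$$(\psi_\ep,\tau_\ep)=(\psi+\ep\psi y,\ \tau+\ep\theta).$$
At $\ep=0$ we have
\begin{equation}\label{dR}
\dot R=\nabla^2y+y(R+\tau I)-\theta I,\qquad \ddot R=-\nabla y\otimes\nabla y-\tfrac12|\nabla y|^2I.
\end{equation}
Thus $R$ is concave and $1$-homogeneous, and the admissible pairs form a convex cone. Since $R[1,0]=I$, superadditivity gives
\begin{equation}\label{super}
\nabla^2\psi^{-1}+\psi^{-1}(R+\tau I)\ge I.
\end{equation}

The tensor $R+\tau I$ is twice the Schouten tensor of $\hat g$. So $R$ is a Codazzi tensor, and the sectional curvatures are $K_{ij}=\tau+\frac12(R_i+R_j)>0$. Both facts also hold for $n=2$. Hence
\begin{equation}\label{comm}
R_{ii;11}=R_{11;ii}+K_{1i}(R_i-R_1).
\end{equation}
In particular, let $G(R)$ be convex and decreasing. Then $\nabla_1\nabla_1G\ge0$ wherever the largest eigenvalue $R_1$ attains its maximum.

Let $s_j$ be the elementary symmetric functions, normalized by $s_j(I)=1$. The tensor $T_j=\partial s_j/\partial R$ is divergence free. With $\sigma$ the uniform probability measure on $\mathbb S^n$, put
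$$N=\tfrac n2+1,\qquad \nu_j=j-\tfrac n2,\qquad \mu_j=s_j(R)\psi^{-N},\qquad d\pi_j=\psi\mu_j\,d\sigma .$$
Write $\|\cdot\|_j$ for the norm of $L^2(\pi_j)$, and let $D_j(y)=\int T_j(\nabla y,\nabla y)\psi^{-n/2}d\sigma$. By \eqref{dR}, the linearization of $\mu_j$ in $\psi$ is symmetric, with quadratic form
$$Q_j(y)=-D_j(y)+j\tau\|y\|_{j-1}^2+(\nu_j-1)\|y\|_j^2.$$
So $\mu_j$ is the $L^2(\sigma)$-gradient of a functional $W_j(\psi,\tau)$ with $W_j(1,\tau)=0$. It is a polynomial in $\tau$, and $\partial_\tau W_j=-jW_{j-1}$. At $\ep=0$,
\begin{equation}\label{dW}
\dot W_j=\int y\,d\pi_j-j\theta W_{j-1},\qquad
\ddot W_j=Q_j(y)-2j\theta\int y\,d\pi_{j-1}+j(j-1)\theta^2W_{j-2}.
\end{equation}
If $\mu_j,W_j,W_{j-1}$ are evaluated at $(\psi_\ep,\tau_\ep)$, then
\begin{equation}\label{euler}
\int\psi\,\mu_j\,d\sigma=\nu_jW_j+j\tau W_{j-1}+(1-\tau_\ep)^j-\ep\dot W_j.
\end{equation}
Indeed, for $\ep=0$ the two sides have the same differential in $\psi$ and agree at $\psi=1$. The general case follows from \eqref{dW}.

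Define $\rho_j>\tau$ by $W_j(\psi,\tau)=W_j(\rho_j,\tau)$, and put
$$W=W_n,\qquad\rho=\rho_n,\qquad w(\rho,\tau)=\int_1^\rho(x-\tau)^nx^{-N}dx,$$
so that $W=w(\rho,\tau)$. The $\rho_j$ are $1$-homogeneous. For $\tau>0$ there is a constant $c_n>0$ with
\begin{equation}\label{vol}
W=c_n\tau^{n/2}V(K)+w(\tau,\tau),\qquad \int d\pi_n=\tfrac12c_n\tau^{n/2}|\partial K|,\qquad\rho=\tau e^{2r(K)}.
\end{equation}

Up to a factor, $W_j(\psi,1)$ is the modified quermassintegral $\widetilde W_{n-j}(K)$. By \cite[Corollary 1.9]{ACW}, the radius of the ball with the same $\widetilde W_k$ as $K$ is nondecreasing in $k$. For $n=1$ this is the isoperimetric inequality. Since $W_j$ is monotone in $\psi$, it follows that
\begin{equation}\label{ACW}
\rho_n\le\rho_{n-1}\le\dots\le\rho_0\le\max\psi .
\end{equation}
This extends to $\tau=0$ by continuity.

Isometries of $\mathbb H^{n+1}$ act linearly on $\psi$ and preserve the $W_j$. We call a pair \emph{centered} if
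\begin{equation}\label{center}
\min\psi\ge\frac{(\max\psi+\tau)^2}{4\max\psi}.
\end{equation}
This holds when the origin is the center of a largest ball in $K$, of radius $r_-$ say. Indeed, every closed hemisphere then contains a contact normal, so a point of $K$ at distance $d$ from the origin satisfies $\cosh d\le e^{r_-}$. For $\tau=0$, apply this with a small $\tau>0$.

Every h-convex body is a limit of smooth uniformly h-convex ones. To see this, average $e^{u_K}$ over small rotations and multiply by a constant slightly larger than $1$. The result is touched from below at each point by the corresponding function of a ball. The $W_j$ extend continuously to such limits, because $\int\mu_j\,d\sigma$ is locally bounded by \eqref{euler}.

\section{A concavity theorem for h-convex polytopes}\label{s3}

Fix distinct $\e_1,\dots,\e_m\in\mathbb S^n$ with $m\ge2$, and let $P(x)=\bigcap_i\overline B_{\e_i}(x_i)$. The set $\mathcal D$ of those $x$ for which $P(x)$ has interior points is open and convex. On $\mathcal D$ the volume $V(x)$ is $C^1$, and $\partial_iV$ is the area $S_i$ of the $i$-th facet \cite[Lemma 4.6]{LWX}.

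\begin{thm}\label{p0}
The function $r(P(x))$ is concave on $\mathcal D$.
\end{thm}

In the half-space model with $\e_i=\infty$ we have $S_i=e^{nx_i}|F_i|$, where
\begin{equation}\label{facet}
F_i=\{z\in\mathbb R^n:\ |z-z_j|^2\le d_{ij}e^{x_j-x_i}-e^{-2x_i}\ \text{ for all }j\ne i\},\qquad d_{ij}=\frac4{|\e_i-\e_j|^2}.
\end{equation}

\begin{lem}\label{rough}
Let $p=\frac n{n+1}$. Then $h=V^{1/(n+1)}$ is concave in the variables $\zeta_i=e^{px_i}$.
\end{lem}

\begin{proof}
The function $(|z|^2+t^{2/p})^p$ is convex for $t>0$, and so is its perspective. Hence the graph of $\zeta\mapsto\zeta_iF_i$ is convex. By Brunn's theorem, $\Theta_i=|\zeta_iF_i|^{1/n}$ is concave where $F_i\neq\emptyset$. Moreover $\partial h/\partial\zeta_i=\frac1n(\Theta_i/h)^n$.

Suppose that $\frac12h(\zeta^0)+\frac12h(\zeta^1)-h(\bar\zeta)>0$, where $\bar\zeta$ is the midpoint. Maximize this difference over all coordinatewise smaller pairs with nonempty polytopes. We may assume that every horosphere touches its polytope at $\zeta^0$ and at $\zeta^1$. Then $h(\bar\zeta)>0$, and lowering one coordinate shows that
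$$\Theta_i(\zeta^k)\ge h(\zeta^k)\,\Theta_i(\bar\zeta)/h(\bar\zeta),\qquad k=0,1.$$
For an index with $\Theta_i(\bar\zeta)>0$, this contradicts the concavity of $\Theta_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{p0}]
Let $\mathcal O$ be the open set where all $S_i>0$. By \eqref{facet}, $V$ is $C^2$ on $\mathcal O$, and $\mathcal O+t\mathbf 1\subset\mathcal O$ for $t>0$. For $f\in\mathbb R^m$ put
$$S=\sum S_i,\quad \mathsf a=\sum S_if_i,\quad G=\sum S_if_i^2,\quad Q=D^2V(f,f),\quad c=\frac{n\coth r}{v'(r)}.$$
Let $\Lambda(x)$ be the maximum of $Q-c\,\mathsf a^2$ subject to $G=1$.

It suffices to prove that $\Lambda\le0$ on $\mathcal O$, for every set of normals. Indeed, $r$ is $C^1$, and the set of facets is locally constant outside a proper algebraic subset in the variables $e^{x_i}$. We use induction on $m$. Since $c\ge\frac n{(n+1)V}$, Lemma \ref{rough} gives $\Lambda\le1$.

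\emph{Step 1. A differential inequality.} Put $A_{ij}=\partial_jS_i\ge0$ for $i\ne j$, and $q_{ij}=e^{-x_i-x_j}/d_{ij}<1$. Both are symmetric. A prime denotes the derivative along $x+t\mathbf 1$, and $H_i=S_i'/S_i$. By \eqref{facet}, $S_i'=nS_i+2\sum_jq_{ij}A_{ij}$. Thus
\begin{equation}\label{Qpoly}
Q=nG+\sum_{i<j}A_{ij}\big[2q_{ij}(f_i^2+f_j^2)-(f_i-f_j)^2\big]\ge nG-E,
\end{equation}
where $E=\sum_{i<j}(1-q_{ij})A_{ij}(f_i-f_j)^2$.

The function $|F_i|^{1/n}$ is concave in the radii of the balls in \eqref{facet}. With $\ell_i=\partial_fS_i/S_i$, this gives, in the sense of distributions,
$$\partial_f^2S_i\le S_i\Big[\ell_i^2-\frac{(\ell_i-nf_i)^2}n\Big]+\sum_{j\neq i}A_{ij}\Big[(f_j-f_i)^2-4q_{ij}f_i^2-\frac{(f_j-f_i+2q_{ij}f_i)^2}{2(1-q_{ij})}\Big].$$
The last fractions for $(i,j)$ and $(j,i)$ add up to at least $(1-q_{ij})(f_i-f_j)^2$. Summing over $i$, we obtain
$$Q'\le\sum S_i\Big[\ell_i^2-\frac{(\ell_i-nf_i)^2}n\Big]-2(Q-nG)-E.$$
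The right side is continuous, so this holds in integrated form on each line $x+t\mathbf 1$.

Suppose that $\Lambda>0$, and let $f$ be a maximizer. Then $\ell_i=\Lambda f_i+c\,\mathsf a$. We use $dc/dV=n/v'^2-(1+\frac1n)c^2$ and the isoperimetric inequality $S\ge v'$, where $v'$ stands for $v'(r)$. For the upper left derivative of $\Lambda$ they give
$$\Lambda'\le n-\frac{nS\mathsf a^2}{v'^2}+\Lambda^2-E-\Lambda\sum H_iS_if_i^2\le n\Big(1-\frac{\mathsf a^2}S\Big)-E+\Lambda^2-\Lambda\min_iH_i .$$
Applying \eqref{Qpoly} to $f-\mathsf a/S$ gives $E\ge(n-\Lambda)(1-\mathsf a^2/S)$. Therefore
\begin{equation}\label{ric}
\Lambda'\le\Lambda\,(2-\min_iH_i).
\end{equation}

\emph{Step 2. The initial time.} Suppose that $\Lambda(x)>0$, and let $t_0=\inf\{t:x+t\mathbf 1\in\mathcal O\}$. By \eqref{ric}, $\liminf_{t\downarrow t_0}\Lambda>0$.

First suppose that $P(x+t_0\mathbf 1)$ is a point. It lies on all $m$ horospheres. After a translation of $\mathbb R^n$,
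$$F_i=F(s)=\{z:\ |z|^2-2z\cdot z_j\le s\text{ for }j\ne i\},\qquad s=e^{-2x_i}(e^{-2t_0}-e^{-2t}).$$
Since $F(0)=\{0\}$, each $z$ satisfies $z\cdot z_j\le0$ for some $j$. So $|z|^2\le s$ on $F(s)$, and $kF(s)\subset F(k^2s)$ for $k\ge1$. Hence $H_i\ge\frac n2s'/s$, which is not integrable at $t_0$. Now \eqref{ric} contradicts $\Lambda\le1$. This settles the case $m=2$.

Otherwise some facet $i$ disappears at $t_0$ while $V>0$. Two facets disappear together only on Lipschitz graphs of codimension two. After perturbing $x$, we may therefore assume that just one does.

The maximizers have bounded coordinates $f_j$ for $j\ne i$. We claim that $f_i$ is bounded too. Apply the concavity of $\Theta_i$ on the segment from $\zeta$ to the support numbers of a fixed interior point. It gives $\sum_jg_j\partial_jS_i\le CS_i$ with $C^{-1}\le g_j\le1$. Hence
$$-\partial_iS_i\ge C^{-1}\sum_{j\neq i}A_{ij}-C'S_i.$$
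Also $S_i=o(\sum_jA_{ij})$, by the Euclidean isoperimetric inequality. The equation $\ell_i=\Lambda f_i+c\,\mathsf a$ now bounds $f_i$.

Let $\hat V$ be the volume function with the $i$-th horo-ball omitted. If $n\ge2$, distinct spheres in \eqref{facet} meet in null sets, so $D^2V\to D^2\hat V$ as $t\downarrow t_0$. If $n=1$, then $\hat V-V$ is the area cut off at a vertex. It is nonnegative, smooth up to $\partial\mathcal O$, and vanishes there with its gradient. So $\lim D^2V\le D^2\hat V$. In both cases the induction hypothesis gives $\limsup\Lambda\le0$, a contradiction.
\end{proof}

Letting the normals become dense, we obtain \eqref{BM} for $p=0$. So $\log\rho$ is concave along $\psi e^{\ep y}$ when $\tau>0$ is fixed. Equivalently,
\begin{equation}\label{p0s}
\ddot\rho+\frac{\|y\|_n^2}{w_\rho}\le\frac{\dot\rho^2}\rho\qquad\text{if }\tau>0\text{ and }\theta=0.
\end{equation}

\section{An inequality at infinity}\label{s4}

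\begin{thm}\label{inf}
Let $n\ge6$. Then $\ddot\rho\le0$ at every admissible pair $(\psi,0)$, in every direction $(y,\theta)$.
\end{thm}

By homogeneity and continuity we may take $\theta=-1$. Throughout this section $\tau=0$, and
$$F_j=\int d\pi_j=\rho_j^{\nu_j},\qquad z_j=\rho_{j-1}/\rho_j\in[1,4].$$
Let $\bar y$ be the $\pi_j$-mean of $y$.

\begin{lem}\label{gap}
If $\nu_j\ge\frac32$, then $D_j(y)\ge(\nu_j-\frac12)\|y-\bar y\|_j^2$.
\end{lem}

\begin{proof}
We use a Bochner argument of Lichnerowicz type. Let $y$ be an eigenfunction of $D_j$ relative to $\|\cdot\|_j^2$, with eigenvalue $\lambda>0$, and for the moment take $\theta=0$. Then $\dot s_j=(j-\lambda)ys_j$. The concavity of $s_j^{1/j}$ and \eqref{dR} give
$$\ddot s_j\le(1-\tfrac1j)\dot s_j^2/s_j-\tfrac32T_j(\nabla y,\nabla y).$$
Differentiating \eqref{euler} twice, we find
$$(\nu_j-2)(\nu_j-1-\lambda)\le(\nu_j-1-\lambda)^2-\frac{(j-\lambda)^2}j+N-\frac32\lambda .$$
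This simplifies to $(1-\frac1j)\lambda\ge\nu_j-\frac12$.
\end{proof}

Return to $\theta=-1$. By \eqref{dW} and \eqref{euler},
\begin{align*}
I_j&:=\int\psi\dot\mu_j\,d\sigma=(\nu_j-1)\dot W_j+j=(\nu_j-1)\int y\,d\pi_j+jF_{j-1},\\
J_j&:=\int\psi\ddot\mu_j\,d\sigma=(\nu_j-2)\ddot W_j+j(j-1)\\
&\phantom{:}=(\nu_j-2)\Big[Q_j(y)+2j\int y\,d\pi_{j-1}\Big]+j(j-1)F_{j-2}.
\end{align*}
For $\nu_j\ge2$, define $\mathcal K_j$ and the scale invariant number $k_j$ by
\begin{equation}\label{K}
\mathcal K_j=\sup_y\Big(J_j-\frac{\nu_j-2}{\nu_j-1}\,\frac{I_j^2}{F_j}\Big)=\frac{jN}{\nu_j-1}\,\rho_j^{\nu_j-2}\,k_j.
\end{equation}
The expression in parentheses equals
$$(\nu_j-2)\rho_j^{\nu_j-1}\ddot\rho_j+\frac{jN}{\nu_j-1}\rho_j^{\nu_j-2},$$
and it is unchanged when a constant is added to $y$. So Theorem \ref{inf} says that $k_n\le1$, and $k_j\equiv1$ if $\nu_j=2$. If $\nu_j>2$, then by Lemma \ref{gap} the supremum is attained, and the maximizer depends smoothly on $\psi$ modulo constants.

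\subsection{A quotient flow}
Fix $m\le n$ with $\nu:=\nu_m>2$, and consider
\begin{equation}\label{flow0}
\psi_t=-\psi G,\qquad G=s_{m-1}(R)/s_m(R).
\end{equation}

\begin{lem}\label{ex}
An admissible solution of \eqref{flow0} exists until $\rho_m\to0$. Along it, $(\rho_m)_t=-z_m^{\nu-1}$ and $z_m$ is nonincreasing.
\end{lem}

\begin{proof}
We have $(\log\rho_m)_t=-F_{m-1}/F_m$. By Cauchy--Schwarz,
$$(\log\rho_{m-1})_t=-F_{m-1}^{-1}\int G\,d\pi_{m-1}\le-F_{m-1}/F_m.$$

It remains to continue the solution while $\rho_m$ is bounded below. By \eqref{center}, $\psi\ge\frac14\rho_me^{2u_{\{Y\}}}$ for some point $Y$ depending on $t$. Since $\psi$ decreases, $Y$ stays in a bounded set. Hence $\psi\ge2\delta$ for some $\delta>0$.

We bound $G$ by Tso's method \cite{Tso}. Let $\mathcal Lh=-G^{ij}\nabla_i\nabla_jh+Gh$, so that $G_t=\mathcal LG$. For $h=1-\delta/\psi$, inequality \eqref{super} and $-\sum G^{ii}\ge G^2$ give $\mathcal Lh-h_t\le2G-\delta G^2$. So $G/h$ is bounded, by the maximum principle.

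Next, $R_t=-\nabla^2G-GR$. Since $G$ is convex, the largest eigenvalue does not increase. For the least eigenvalue $R_1$ we use inverse concavity, as in \cite{And}. At a minimum point of $R_1$ we have
$$R_{11;ii}\ge2\sum_l(R_{1l;i})^2/R_l$$
by \cite[Lemma 5]{BCD}. The concavity of $A\mapsto G(A^{-1})$ gives $G''(\xi,\xi)+2\sum G^{ii}\xi_{il}^2/R_l\le0$, which we apply to $\xi=\nabla_1R$. Together with \eqref{comm}, these show that $\nabla_1\nabla_1G\le0$ there. Hence $(R_1)_t\ge-GR_1$.

So the equation is uniformly parabolic and concave. The Evans--Krylov and Schauder estimates continue the solution.
\end{proof}

\begin{lem}\label{crit}
Normalize $\rho_m=1$, and write $z=z_m$, $k=k_m$, $j=m-1$ and $F=F_{m-2}$. Put
$$\delta=\frac N{(m-1)(\nu-1)},\qquad X=(1-\delta)z^{2\nu-2}+\delta k,\qquad
Y=\begin{cases}k_{m-1}z^{2\nu-4},&\nu\ge3,\\[3pt]
\dfrac{jF^2+(j-1)z^{3/2}/F}{2j-1},&\nu=\frac52.\end{cases}$$
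Then $F\le X$, and along \eqref{flow0}
\begin{equation}\label{kt}
m\,k_t\ge(m-1)(\nu-1)z^{1-\nu}(kX-Y).
\end{equation}
\end{lem}

\begin{proof}
Note that $m(\nu-2)+N=(m-1)(\nu-1)$. Taking $y=0$ in \eqref{K} gives $F\le X$.

Choose the maximizer $y$ with $I_m=0$. Its equation is $\dot\mu_m=0$. Hence $\ddot W_m=m\dot W_j$ and $\mathcal K_m=mI_j$. Put $\ell=\dot\mu_j/\mu_j=\dot G/G$. Since $1/G$ is concave in $\ep$, we have $\ddot G\ge2G\ell^2$. Therefore
$$(\mathcal K_m)_t=-(\nu-2)\int\psi G\ddot\mu_m\,d\sigma\ge(\nu-2)\big(2\|\ell\|_j^2-J_j\big).$$
We claim that
\begin{equation}\label{claim}
2\|\ell\|_j^2-J_j\ge\frac{\nu-1}{\nu-2}\,\frac{I_j^2}{F_j}-\frac{jN}{\nu-2}\,\frac Y{F_j}.
\end{equation}
For $\nu\ge3$ this follows from \eqref{K} and $\|\ell\|_j^2\ge I_j^2/F_j$.

For $\nu=\frac52$ we use $\int y\ell\,d\pi_j=Q_j(y)+j\int y\,d\pi_{j-1}$. The left side of \eqref{claim} becomes
$$\int\Big(2\ell^2+y\ell-\frac{y^2}4\Big)d\pi_j+\frac12D_j(y)-j(j-1)F_{j-2}.$$
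The mean-zero parts of $y$ and $\ell$ contribute at least $\frac12D_j(y)-\frac38\|y-\bar y\|_j^2$, which is nonnegative by Lemma \ref{gap}. Since $\int\ell\,d\pi_j=I_j$ and $\int y\,d\pi_j=2(I_j-jF)$, the means contribute $(3I_j^2-j^2F^2)/F_j$. Finally, $F_{j-2}=\rho_{j-2}^{-1/2}\le1/F$ by \eqref{ACW}. This proves \eqref{claim}.

Substituting $I_j=\mathcal K_m/m$, \eqref{K} and $(\rho_m)_t=-z^{\nu-1}$ gives \eqref{kt}.
\end{proof}

\subsection{Proof of Theorem \ref{inf}}
We use the following principle. Let $\phi$ be continuous and nondecreasing. Suppose that our bounds on $F$ and $Y$ show that
\begin{equation}\label{test}
k>\phi(z)\quad\Longrightarrow\quad kX>Y.
\end{equation}
Then $k_m\le\phi(z_m)$ for all admissible $\psi$.

Indeed, otherwise start \eqref{flow0} at a counterexample. In each application $Y$ is bounded, and the constraints used are closed. By compactness, $kX-Y\ge ck^2$ for some $c>0$, as long as $k\ge k(0)$ and $z\le z(0)$. So $k$ blows up when $\int dt/\rho_m$ is still finite. This contradicts Lemma \ref{ex}, by which that integral diverges over the lifetime of the flow.

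\emph{Step 1. The recursion.} Let $\nu\ge3$, and suppose that $k_{m-1}\le z_{m-1}^{\mathsf a}$ with $0\le\mathsf a\le\nu-2$. Put $s=\mathsf a/(\nu-2)$. Since $F=(zz_{m-1})^{\nu-2}\le X$, we have $Y\le X^sz^{2\nu-4-\mathsf a}$. The inequality of the means gives $X\ge k^\delta z^{2m(\nu-2)/(m-1)}$. So \eqref{test} holds with $\phi(z)=z^{\mathsf a'}$, and
\begin{equation}\label{rec}
k_m\le z_m^{\mathsf a'},\qquad \mathsf a'=\max\Big\{0,\ \frac{(m+1)\mathsf a-2(\nu-2)}{(m-1)(1+\delta(1-s))}\Big\}\le\mathsf a.
\end{equation}
If $n$ is even, we start from $k_j\equiv1$ at $\nu_j=2$ and obtain $k_n\le1$.

\emph{Step 2. The start for odd $n$.} Let $\nu=\frac52$, so that $j\ge5$ and $\delta=\frac{2j-1}{3j}$. Put $x=z^{3/2}=F_{m-1}$. Contract \eqref{super} with $T_m$ and integrate. For centered $\psi$ this gives $x\le1/\min\psi\le4/\rho_{m-2}$. With \eqref{ACW} we obtain
\begin{equation}\label{cons}
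1\le x\le F^3,\qquad F^2x\le4,\qquad F\le X.
\end{equation}

We claim that $k\le\sqrt x$. Let $k>\sqrt x$. Then $X\ge\frac13x^2+\frac23\sqrt x\ge x$. If $F\le x$, then $1\le F\le2$, and
$$\frac YX\le\frac59F+\frac4{9F}\le\sqrt F<k.$$
If $F\ge x$, then $x^3\le4$, and
$$\frac YX\le\frac{jX+(j-1)/x}{2j-1}\le\frac k3+\frac29\Big(x^2+\frac2x\Big)\le\frac k3+\frac23\sqrt x<k.$$
In both lines a convex function is compared with a concave one, so it is enough to check the endpoints. This proves the claim.

Thus $\mathsf a=\frac34$ is allowed at $\nu=\frac52$. At $m=\frac{n+7}2$, formula \eqref{rec} gives $\mathsf a'=\frac{5(n+1)}{8n+36}$. For $n\ge9$ this is at most $\frac{n-4}{n+1}$. The exponent does not increase afterwards, so \eqref{rec} gives $\mathsf a'=0$ at $m=n$.

\emph{Step 3. The case $n=7$.} At the level $m=6$ we have $X=\frac25x^2+\frac35k$ and $9Y=5F^2+4x/F$. The latter increases with $F$, by \eqref{cons}. We claim that
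\begin{equation}\label{k6}
k_6\le\min\Big\{\frac76,\ \frac{x^2+7}8\Big\}.
\end{equation}

If $u=x^2\le\frac73$, use $F\le X$. Then \eqref{test} follows from $6k-2u>4x/X^2$, and hence from
$$(21-5u)(19u+21)^2\ge25600\sqrt u.$$
This is an equality at $u=1$, and it holds at $u=\frac73$. The logarithm of the quotient of the two sides is concave in between, because
$$\frac{25u^2}{(21-5u)^2}+\frac{722u^2}{(19u+21)^2}\ge\frac{25}{256}+\frac{722}{1600}>\frac12 .$$

If $x^2\ge\frac73$, use $F\le2/\sqrt x$. We then need $4.2x^2+7.35\ge20/x+2x^{3/2}$. At $x^2=\frac73$ the two sides are $17.15$ and $16.86\ldots$, and their difference is increasing. This proves \eqref{k6}.

At the level $m=7$ we have $X=0.7z^5+0.3k$ and $z_6^{3/2}\le X/z^{3/2}$. So \eqref{k6} gives
$$Y\le\min\big\{\tfrac76z^3,\ \tfrac18(X^2+7z^3)\big\}.$$
Let $k>1$. We show that $Y\le X$. This is clear if $X\ge\frac76z^3$.

Otherwise $z<\frac65$ and $X<4$. Put $s=z^5-1$. Then $X\ge1+0.7s$, and
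$$X(8-X)\ge7+4.2s-0.49s^2\ge7(1+s)^{3/5}=7z^3.$$
The second inequality holds because $\big(7+4.2s-7(1+s)^{3/5}\big)/s^2$ is decreasing and equals $0.52\ldots$ at $z=\frac65$. Hence $Y\le X$, and $k_7\le1$. \qed

\section{A concavity theorem for $p=2$}\label{s5}

\begin{thm}\label{p2}
The function $\rho$ is concave on the cone of admissible pairs.
\end{thm}

From now on $\nu=\frac n2$. Put
$$U=nW_{n-1}=-\partial_\tau W,\qquad \xi=\rho\theta-\tau\dot\rho,\qquad\Xi=(U+w_\tau)/w_\rho .$$
Let $\rho=1$. Then \eqref{ACW} and \eqref{center} give
\begin{equation}\label{Xi}
\Xi\ge0,\qquad\text{and}\qquad\Xi\le6(1-\tau)^{-3}\ \text{ if }n=3.
\end{equation}
If also $\tau>0$, then $1+\tau\Xi=|\partial K|/v'(r)$. So $\Xi=0$ only for balls.

\subsection{A weakened inequality}

\begin{lem}\label{apr}
Let $(\psi,\tau)$ be admissible, with $\tau>0$ and $\tau+c_0\le\psi\le c_0^{-1}$. There are constants $c,C>0$, depending only on $n$ and $c_0$, such that
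\begin{gather*}
\ddot W+c\big(D_n(y)+\|y\|_n^2+\|y\|_{n-1}^2\big)\le C(\dot W^2+\theta^2),\\
\max\{\ddot U,\dot U^2\}\le C(\dot W^2+\theta^2+|\ddot W|).
\end{gather*}
\end{lem}

\begin{proof}
Let $\tau'=\tau+c_0/2$ and $\chi=1-\tau'/\psi$. By \eqref{super}, $-T_j\cdot\nabla^2\chi\ge j\tau'\chi s_{j-1}-Cs_j$. Picone's inequality gives $D_j(y)\ge j\tau'\|y\|_{j-1}^2-C\|y\|_j^2$. Hence, for $j\geq1$,
$$Q_j(y)\le-c\big(D_j(y)+\|y\|_{j-1}^2\big)+C\|y\|_j^2.$$
By \eqref{p0s} we also have $Q_n(y)\le-\|y\|_n^2+C(\int y\,d\pi_n)^2$. Both assertions now follow from \eqref{dW} with $j=n$ and $j=n-1$.
\end{proof}

For $\gamma\ge0$, consider the statement
\begin{equation}\tag{$\mathrm H_\gamma$}
\ddot\rho\le\frac{\gamma\,\xi^2}{\rho(\rho-\tau)^2}\qquad\text{at all admissible pairs with }\tau>0.
\end{equation}
Neither side changes when a multiple of $(\psi,\tau)$ is added to the direction. By \eqref{p0s}, $\ddot\rho\le\xi^2/(\tau^2\rho)$. So the inequality is automatic when
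\begin{equation}\label{auto}
(\rho-\tau)^2\le\gamma\tau^2.
\end{equation}
For $\tau\le\rho/2$, apply Lemma \ref{apr} to centered pairs with $\rho=1$ and $\dot\rho=0$. It follows that $(\mathrm H_\gamma)$ holds for large $\gamma$.

Let $\vartheta$ solve $\vartheta''=-\gamma(\vartheta-s\vartheta')/(1-s)^2$ on $(-1,1)$, with $\vartheta(0)=1$. Put $\Theta=\rho\,\vartheta(\tau/\rho)$, so that $\Theta_\rho=\vartheta-s\vartheta'>0$. We regard $\Theta$ as a function of $(W,\tau)$. Along a line, define functions $A,B,\Gamma$ of $\ep$ by
$$\Theta(W+sU,\tau_\ep-s)=A+sB+\tfrac12s^2\Gamma+O(s^3),$$
and put
$$Z=(\nu-1)U-\ep\dot U+n(1-\tau_\ep)^{n-1}.$$
As functions of $(\psi,\tau)$, $A$ is $1$-homogeneous and $B=-\partial_\tau A$. The choice of $\vartheta'(0)$ only adds a multiple of $\tau$ to $A$.

The statement $(\mathrm H_\gamma)$ says exactly that $\ddot A\le0$. In that case, under the assumptions of Lemma \ref{apr},
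\begin{equation}\label{B}
\dot B^2\le C|\ddot A|,\qquad\ddot B\le C(\dot W^2+\theta^2+|\ddot A|).
\end{equation}
The first inequality is Cauchy--Schwarz for the Hessian of $A$.

The next lemma concerns only $2$-jets in $\ep$. They need not come from a body.

\begin{lem}\label{alg}
Let $W,U$ be $2$-jets with $\rho=1$, $\xi\ne0$ and \eqref{Xi} at $\ep=0$, and with $\ddot A=\dot B=\ddot B=0$. Assume one of the following:
\begin{enumerate}
\item $0<\tau<1$ and $\theta=0$;
\item $\tau=0$, $\dot\rho=0$ and $n\le5$.
\end{enumerate}
If $\gamma>0$ or $\Xi>0$, then there is $\alpha\in\mathbb R$ such that
$$\mathcal F:=\partial_\ep^2\big|_{\ep=0}\Big[(1+\alpha\ep)^2(\tau\Gamma-\Theta_WZ)\Big]>0 .$$
\end{lem}

\begin{proof}
(1) Put $w_0(\tau)=w(\tau,\tau)$, and write
$$\mathsf V=\tau^{-\nu}(W-w_0),\qquad\mathsf S=\tau^{1-\nu}(U+w_0')+\nu\mathsf V,\qquad\Theta=\tau\phi(\mathsf V).$$
By \eqref{euler}, $(\nu-1)w_0'-\tau w_0''=n(1-\tau)^{n-1}$. It follows that
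$$B=\phi'\mathsf S-\phi,\qquad\tau\Gamma-\Theta_WZ=\phi''\mathsf S^2+\phi'\big((\nu-1)\mathsf S+\ep\dot{\mathsf S}-\nu\ep\dot{\mathsf V}\big).$$
By assumption $\phi$ is affine in $\ep$ and $B$ is constant. After rescaling $\ep$, we have $\phi'\mathsf S=L_0(1+2\ep)$ and $\phi'\dot{\mathsf V}=2L_0$, with $L_0>0$.

As in \eqref{vol}, write $\mathsf V=c_nv(r)$ and $\mathsf S=\frac12c_n\mathsf m\,v'(r)$. Put
$$\kappa=\coth r-1,\qquad\omega=\tfrac12\gamma\kappa^2,\qquad q=2-\omega,\qquad\mathsf c=n\kappa+n-q.$$
The equation for $\vartheta$ says that $-2\phi''\mathsf S/\phi'=\mathsf c\,\mathsf m$. Substitution gives
$$\tau\Gamma-\Theta_WZ=-\tfrac12L_0\,\mathsf h,\qquad\mathsf h=\mathsf c\,\mathsf m+2-n.$$

In the variable $t=\frac12\log(1+2\ep)$ we have $r_t=\mathsf m$ and $\mathsf m_t=\mathsf m(2-q\mathsf m)$. Let $E=q\mathsf c-\mathsf c_r$ and $\alpha=\mathsf m\beta$. Then
$$\frac{2\mathcal F}{L_0\mathsf m^2}=(E_r-2qE)\mathsf m+4E+4\beta(E\mathsf m-2\mathsf c)-2\beta^2\mathsf h.$$
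Now use $\kappa_r=-\kappa(\kappa+2)$, and put $d=\mathsf m-1=\tau\Xi$ and $\beta=q+\kappa+\delta$. The right side becomes
\begin{equation}\label{F}
\begin{split}
2(n+2)\kappa^2d&+\omega\Big[n\kappa^2+4(n+1)\kappa+2n\omega+d\big(n(\kappa+2)^2-4\kappa-16\big)\Big]\\
&+4\delta L-2\delta^2\mathsf h,
\end{split}
\end{equation}
where $L=(4-n+\kappa)\omega\mathsf m+d\big((n+2)\kappa+n\omega\big)$.

For $n\ge4$, take $\delta=0$.

For $n=3$, again take $\delta=0$. The coefficient of $d$ in the bracket is at least $8\kappa-4$. By \eqref{Xi}, $d\le3\kappa(1+\kappa/2)^2$. So $(4-8\kappa)d\le12\kappa$, and the bracket is positive.

For $n\le2$ we have $\mathsf h\le(n\kappa+\omega)\mathsf m$. Take $\delta=L/((n\kappa+\omega)\mathsf m)$. The second line of \eqref{F} is then at least $2L\delta\ge8(4-n)\omega d$. This absorbs the only negative contribution, which is at most $4(4-n)\omega d$ in size.

(2) Take $\theta=-1$. The assumptions give $\rho=1+\frac\gamma2\ep^2$ and
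$$\Xi_\ep=\Xi+\gamma\ep-\gamma(1+\tfrac12\Xi)\ep^2 .$$
Also $\Theta_W=(1+\frac\gamma2\ep^2)/w_\rho$. Applying \eqref{euler} to constant functions, we find
$$\frac Z{w_\rho}=(\nu-1)\Xi_\ep-\ep\dot\Xi_\ep-\ep\,\Xi_\ep\,\partial_\ep\log w_\rho+\frac{n(\rho-\ep\dot\rho)}{\rho+\ep}.$$
Hence
\begin{align*}
-\Theta_WZ={}&-n-(\nu-1)\Xi+\big[n(1+\Xi)+(2-\nu)\gamma\big]\ep\\
&+\big[\gamma(2n-3+(\nu-2)\Xi)-n(1+\Xi)\big]\ep^2 .
\end{align*}
With $\alpha=1+\delta$ and $L=N\Xi+(2-\nu)\gamma$, this gives
$$\tfrac12\mathcal F=N\Xi+\gamma\big(n+1+(\nu-2)\Xi\big)+2\delta L-\delta^2\big(n+(\nu-1)\Xi\big).$$
For $n\ge3$ take $\delta=0$, using \eqref{Xi} when $n=3$. For $n\le2$ take $\delta=L/n$, and use $L^2/n\ge(2-\nu)\gamma\Xi$.
\end{proof}

\subsection{A flow of inverse mean curvature type}

\begin{prop}\label{key}
Assume $(\mathrm H_\gamma)$. Consider admissible pairs with $\rho=1$ and $0<\tau\le\tau_1<1$, and directions with $\dot\rho=0$ and $\theta=-1$.
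\begin{enumerate}
\item If $\gamma>0$, there is $\delta>0$ such that $\ddot A\ge-\delta$ implies $\ddot B\le-\delta$.
\item If $\gamma=0$ and $\ddot A=\ddot B=0$, then the body is a ball.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose not. Then there is a sequence of centered pairs and directions with
$$\ddot A\to0,\qquad\liminf\ddot B\ge0,\qquad\tau\to\tau_*.$$
In case (2) the sequence is constant and $\Xi>0$. By \eqref{B}, $\dot B\to0$ and $\ddot B$ is bounded. If $\tau_*>0$, we add a multiple of $(\psi,\tau)$ to the direction to make $\theta=0$. This changes $\ddot B$ by a bounded multiple of $\dot B$.

We may assume that the jets of $W$ and $U$ converge. The \emph{model jets} are these limits, with $\ddot U$ altered so that $\ddot B=0$.

If $\tau_*>0$ or $n\le5$, choose $\alpha$ by Lemma \ref{alg}. Then take $\lambda_0>0$ small, and a member of the sequence sufficiently far out, depending on $\lambda_0$. If $\tau_*=0$ and $n\ge6$, take $\alpha=0$, a member far out, and $\lambda_0=\tau/(\nu-2)$. Below, $o(1)$ refers to $\lambda_0\to0$, uniformly in time.

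\emph{Step 1. The flow.} Let $H=\operatorname{tr}R^{-1}$, and solve
\begin{equation}\label{flow}
\psi_t=-\psi G,\qquad G=\frac{\lambda H}{1+\lambda H},\qquad\tau_t=-\tau,\qquad\lambda_t=-\tau+(\nu-3)\lambda,
\end{equation}
with $\lambda(0)=\lambda_0$. Let $[0,T)$ be the interval on which $\lambda>0$. In every case,
$$\lambda\to0\ \text{ as }t\to T,\qquad\int_0^T(\lambda+\tau)\,dt\le C\lambda_0 .$$

Let $\beta=\lambda_0^{1/3}$ and $\underline\psi=(1-\beta)\psi(0)+\beta c(t)$, where $c(0)=\min\psi(0)$ and $c_t=-C\lambda/\beta^2$. By concavity, $R[\underline\psi,\tau]\ge\beta(c-\tau(0))I$. So $\underline\psi$ is a strict subsolution for large $C$. Hence $\psi=\psi(0)+o(1)$, and Lemma \ref{apr} applies throughout.

The function $G$ is convex and decreasing in $R$, and
$$R_t=-\nabla^2G-GR+(1-G)\tau I.$$
By the maximum principle and \eqref{comm}, the largest eigenvalue grows at rate at most $\tau$. The maximum of $H$ satisfies
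\begin{equation}\label{H}
H_t\le\frac{(\lambda-\tau/n)H^2}{1+\lambda H}\le H.
\end{equation}
So a smooth admissible solution exists on $[0,T)$.

\emph{Step 2. Transport of the direction.} Put $\mathsf e=1+\alpha\ep$ and
$$\Phi(\ep)=\frac{\mathsf e}{1+\mathsf e\lambda H(\psi_\ep,\tau_\ep)}-\mathsf e.$$
The first term is a harmonic sum of two concave functions, so $\Phi$ is concave. Let the direction evolve by the linear parabolic system
$$(\psi y)_t=\psi\dot\Phi(0),\qquad\theta_t=-\alpha\tau .$$
Then $\partial_t\tau_\ep=-\mathsf e\tau$ and $\partial_t\psi_\ep\ge\psi\Phi(\ep)$, with equality to first order in $\ep$.

The functional $M=W+\mathsf e\lambda U$ has gradient $(1+\mathsf e\lambda H)\mu_n$. By \eqref{euler} with $j=n-1$,
\begin{equation}\label{Mt}
M_t\ge\lambda\big[(\nu-3)\mathsf eU-\mathsf e^2Z\big],
\end{equation}
again with equality to first order. Put $\mathcal M=\partial_\ep^2|_0\,\Theta(M,\tau_\ep-\mathsf e\lambda)$. Then
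\begin{equation}\label{calM}
\mathcal M_t\ge\lambda\,\mathcal E,\qquad\mathcal E=\partial_\ep^2\big|_0\Big[(\nu-3)\mathsf e(\Theta_WU-\Theta_\tau)-\mathsf e^2\Theta_WZ\Big],
\end{equation}
where the derivatives of $\Theta$ are evaluated at $(M,\tau_\ep-\mathsf e\lambda)$.

The two explicit occurrences of $\ddot U$ in $\mathcal E$ cancel. This is the reason for the coefficient $\nu-3$ in \eqref{flow}. Thus $\mathcal E$ is a continuous function of $\tau,\theta,\lambda,U,\dot U$ and the $2$-jet of $M$.

As long as $\dot W$ and $\theta$ are bounded, Lemma \ref{apr} gives
\begin{equation}\label{up}
\mathcal M\le\ddot A+C\lambda(1+|\ddot A|)\le\tfrac12\ddot A+C\lambda .
\end{equation}
If also $\mathcal M\ge-1$, then $\ddot A$, $\dot U$, $\ddot M$ and $\mathcal E$ are bounded. By \eqref{Mt} and \eqref{calM}, $\dot W$ and $\theta$ then change by $O(\lambda_0)$, and $\mathcal M$ drops by at most $O(\lambda_0)$. Since $\mathcal M(0)=o(1)$, these bounds persist on $[0,T)$. Hence $\mathcal M$, $\ddot A$ and $\dot B$ are $o(1)$ throughout.

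\emph{Step 3. The case $\tau_*>0$ or $n\le5$.} Let $\mathcal E_*$ and $\mathcal G_*$ be the second derivatives at $\ep=0$ of $-\mathsf e^2\Theta_WZ$ and $\mathsf e^2\Gamma$ for the model jets. Then $\mathcal F=\tau_*\mathcal G_*+\mathcal E_*>0$. By Step 2, $\mathcal E=\mathcal E_*+o(1)$.

At $t=0$, expand $\mathcal M$ in powers of $\lambda_0$. The coefficient of $\ddot B$ is $\lambda_0+O(\lambda_0^2)>0$. Our choice of the member of the sequence therefore gives
$$\mathcal M(0)\ge\tfrac12\lambda_0^2\big(\mathcal G_*+o(1)\big).$$
By \eqref{flow}, $\frac12\lambda_0^2=\int_0^T\lambda\,(\tau_*+o(1))\,dt$. It follows that
$$\liminf_{t\to T}\mathcal M\ge\int_0^T\lambda\,(\mathcal F+o(1))\,dt>0.$$
This contradicts \eqref{up}, since $\ddot A\le0$ and $\lambda\to0$.

\emph{Step 4. The case $\tau_*=0$ and $n\ge6$.} Here $\lambda=\tau/(\nu-2)$ for all $t$, and $T=\infty$. By \eqref{H}, $\tau\max H$ decays exponentially. So
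$$R[\psi,\tau]\le R[\psi,0]\le(1+\tau\max H)R[\psi,\tau],$$
with a factor tending to $1$.

By Lemma \ref{apr}, $D_n(y)$, $\|y\|_n$ and $\|y\|_{n-1}$ stay bounded. Hence, by \eqref{dW}, the values of $\ddot A$ at $(\psi,\tau)$ and at $(\psi,0)$ in the direction $(y,-1)$ have difference tending to $0$ as $t\to\infty$. The first value is $o(1)$. The second is at most $-\gamma/\rho$, by Theorem \ref{inf}. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{p2}}
Let $\gamma$ be the least number for which $(\mathrm H_\gamma)$ holds, and suppose that $\gamma>0$. Choose $\tau_0<\tau_1<1$ so that \eqref{auto} holds with $\gamma/2$ whenever $\tau/\rho\ge\tau_0$. Choose $\vartheta'(0)$ so large that $\vartheta>0$ on $[0,\tau_1]$.

Consider the $1$-homogeneous functional $\Psi=A(B+C_0)$. Let $\rho=1$, $\dot\rho=0$ and $0<\tau\le\tau_1$. By Proposition \ref{key} and \eqref{B}, for large $C_0$ there is $\delta>0$ with
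$$\ddot\Psi=A\ddot B+2\dot A\dot B+(B+C_0)\ddot A\le-\delta(\theta^2+|\ddot A|).$$
For large $C_0$, the functional $\Psi$ is also positive and increasing in $W$ and in $U$. So it is increasing in $\psi$.

Replace $\gamma$ by a slightly smaller $\tilde\gamma$, and mark the new quantities with a tilde. Then $\ddot{\tilde\Psi}$ is a multiple of $\ddot\Psi$ by a factor close to $1$, up to an error $O(\gamma-\tilde\gamma)(\theta^2+|\ddot A|)$. So $\tilde\Psi$ is positive, increasing in $\psi$, and locally concave in the region $0<\tau/\rho<\tau_1$. By approximation, these properties extend to pairs coming from arbitrary h-convex bodies.

For $X=(\psi,\tau)$, let $\mathcal PX=(\psi',\tau)$, where $\psi'$ is the largest function below $\psi$ of the form $\tau e^{2u_K}$ with $K$ h-convex. Such pairs form a convex cone, so $\psi'$ is concave in $X$. Increasing $\tau$ with $\psi$ fixed replaces $K$ by its inner parallel bodies. By the coarea formula, \eqref{euler} and \eqref{vol}, we have $\partial_\tau W(\mathcal PX)=-U(\mathcal PX)$. Hence $f=\tilde A\circ\mathcal P$ and $g=\tilde\Psi\circ\mathcal P$ satisfy
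$$\partial_\tau f=C_0-g/f,$$
and $g$ is locally concave.

Take $X_0,X_1$ close to a given admissible pair with $0<\tau/\rho\le\tau_0$. Keep their functions $\psi$ fixed, and let $d\tau_i/dt=f(X_i)$. Write $\bar f,\bar g$ for the averages at $X_0,X_1$, and $f_*,g_*$ for the values at the midpoint. Since $g_*\ge\bar g$,
$$\frac d{dt}(\bar f-f_*)=\frac{\bar f}{f_*}g_*-\bar g\ge\frac{g_*}{f_*}(\bar f-f_*).$$
After some time, the images of the three points under $\mathcal P$ lie close together in the region $\tau_0<\tau/\rho<\tau_1$. There $\tilde A$ is locally concave by \eqref{auto}, so $\bar f\le f_*$. Therefore $\bar f\le f_*$ initially.

Thus $\tilde A$ is concave and $(\mathrm H_{\tilde\gamma})$ holds. This contradicts the choice of $\gamma$. Hence $\gamma=0$. \qed

\section{Proof of Theorem \ref{main}}\label{s6}

\subsection{The inequality}
Let $r(x)=r(P(x))$ as in Section \ref{s3}. For $p>0$, the function $e^{pr}$ is concave in the variables $e^{px_i}$ if and only if
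\begin{equation}\label{dist}
D^2r\le p\big(\operatorname{diag}(Dr)-Dr\otimes Dr\big)
\end{equation}
in the sense of distributions on $\mathcal D$. For $p=0$, \eqref{dist} is Theorem \ref{p0}.

Theorem \ref{p2} and approximation give \eqref{BM} for $p=2$ and $a+b=1$. The polytope with support numbers $M_2(x_i,x_i')$ contains $a\cdot P(x)+_2b\cdot P(x')$. So \eqref{dist} holds for $p=2$, and hence for all $p\in[0,2]$.

Now choose $\e_1,\e_2,\dots$ dense in $\mathbb S^n$, and let $x_i=u_K(\e_i)$ and $x_i'=u_L(\e_i)$. As $m\to\infty$, the three polytopes decrease to $K$, $L$ and their $p$-sum. This proves \eqref{BM} when $a+b=1$.

If $a+b>1$, let $\Omega$ be the sum with weights $a/(a+b)$ and $b/(a+b)$. The original sum contains the outer parallel body $\Omega^t$ with $t=\frac1p\log(a+b)$. The isoperimetric inequality gives $r(\Omega^t)\ge r(\Omega)+t$, with equality only if $\Omega$ is a ball. This completes the proof of \eqref{BM}.

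For Corollary \ref{cor}, take $a=1-b$ and differentiate at $b=0$. If $K$ is a polytope, we do this for the concave function $e^{pr}$ above, with the normals of $K$. If $K$ is smooth, we use \eqref{BM} and approximate $L$ by smooth bodies.

\subsection{The equality cases}
The listed cases clearly give equality. For the converse, the discussion of $a+b>1$ above reduces us to $a+b=1$ and $K\ne L$. Then $e^{pr}$ is affine along the path of $p$-sums from $K$ to $L$.

At the body $K$, put
$$E_p(f)=D^2r(f,f)+p\big(Dr(f)^2-Dr(f^2)\big),$$
where the derivatives are taken with respect to $u_K$. Then $E_p(f)=0$ for $f=e^{p(u_L-u_K)}-1\not\equiv0$. Since $E_0\le0$ and $E_2\le0$, it follows that $E_2(f)=0$.

The form $E_2$ is negative definite on $\{Dr(f)=0\}$. So the direction $y=2f$, $\theta=0$ has $\xi\ne0$ and $\ddot\rho=0$. By Theorem \ref{p2}, this value of $\ddot\rho$ is maximal as $\tau$ varies. Hence $\dot B=\ddot B=0$ for $\gamma=0$. After normalizing the direction, Proposition \ref{key}(2) shows that $K$ is a ball.

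The kernel of $E_2$ has dimension at most one, and for a ball it contains the constants. So $u_L-u_K$ is constant, and $L$ is a concentric ball.

\subsection{The range of $p$}
Let $p<0$ and $a=b=\frac12$. Consider the polytopes with normals $\pm\e$ and support numbers $(x+l,x-l)$ and $(x-l,x+l)$, where $x>0$ and $l>0$ is small. Both are congruent to $P(x,x)$. Their $p$-sum lies in $P(x',x')$ for some $x'<x$. So \eqref{BM} fails.

Let $p>2$. If \eqref{BM} held, we could differentiate it as above and let $L$ shrink to the origin. With $g(s)=1-e^{-ps}$, this would give
$$\int_{\mathbb S^n}g(u_K)\,dS_0(K,\cdot)\le g(r(K))\,v'(r(K))$$
for every smooth uniformly h-convex $K$. Take $u_K=r+\ep\phi$, where $\phi$ is a nonconstant spherical harmonic. By \eqref{dW} and \eqref{vol}, the left side minus the right side equals
$$\frac{\ep^2}2\Big[\Big(g(r)-\frac{g'(r)}{\coth r-1}\Big)\int|\operatorname{grad}\phi|^2+O\Big(\int\phi^2\Big)\Big]+o(\ep^2).$$
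Here the integrals and the gradient refer to the geodesic sphere of radius $r$, and the implied constant is independent of $\phi$. The first coefficient is positive, because $(e^{pr}-1)/p>(e^{2r}-1)/2$. A harmonic of high degree gives a contradiction. This completes the proof of Theorem \ref{main}. \qed

\subsection{Further discussion}
Li and Xu stated their conjecture for every modified quermassintegral $\widetilde W_k$, and Theorem \ref{main} is the case $k=0$. Our argument does not prove the cases $k\ge1$. The identity $\partial_\tau W(\mathcal PX)=-U(\mathcal PX)$ for inner parallel bodies is special to the volume, and for the other $W_j$ it becomes an inequality.

\begin{prob}
Is $\rho_j$ concave on the cone of admissible pairs for every $j<n$?
\end{prob}

\end{document}
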